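\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CW}{\mathcal W}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pd}{\partial}
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\Large\bf On Quantum Separation of Variables\\[2mm] for $SL(r)$ Gaudin Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We separate the variables of the quantum $sl(r)$ Gaudin model, homogeneous or not, for every $r$. The coordinates are the zeroes of an explicit determinant with commuting coefficients, and each canonical pair obeys one Fuchsian equation of order $r$. In the homogeneous case this equation has three singular points for any number of sites, and the classical limit is the separation of Falqui and Musso.
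\end{abstract}

\section{Introduction}
This paper concerns the quantum system with Hamiltonian
\begin{equation}\label{HG}
H_G=\sum_{a<b}\Tr(A_aA_b)\ \in\ U=U(sl(r))^{\otimes n},
\end{equation}
where $A_a$ is the matrix of generators of the $a$-th factor. It also concerns the inhomogeneous model with Lax matrix $\sum_aA_a/(z-z_a)$.

The classical inhomogeneous model has long been known to be separable \cite{AHH,Scott,Gek}. For the classical homogeneous model, Falqui and Musso \cite{FM} found a different separation by bihamiltonian methods. Their coordinates come in $n-1$ clusters, each made of $r(r-1)/2$ points on a curve whose genus $(r-1)(r-2)/2$ does not depend on $n$. They left open the extension of this scheme to the quantum case.

The quantum \emph{integrals} have since been constructed. They are the coefficients of Talalaev's determinant \cite{Tal}, and its limits give the integrals of the homogeneous model \cite{CT,CFR}. Less is known about quantum \emph{separation variables}. Sklyanin found them for the $sl(2)$ Gaudin model \cite{Sk2}. Ribault \cite{Rib} derived them for $sl(3)$ as a limit of Sklyanin's construction for the Yangian \cite{Sk3}; see \cite{MSTV} for a different approach to $sl(3)$. For spin chains, whose exchange relations are quadratic, there are results in arbitrary rank \cite{Smi,GLS,MN,RV}, reviewed in \cite{LM}. Chervov and Falqui \cite{CF} proposed a conjectural construction for Yangians by means of Manin matrices and commented on the Gaudin case. The recent geometric theory of Choi and Xu \cite{CX} covers all ranks on curves of genus at least two, but it is classical, and quantization is listed there as a further direction. We know of no quantum separation of variables for the Gaudin model with $r\ge4$.

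We give one for all $r$ and $n$. Theorems \ref{cluster} and \ref{main} establish the following points.
\begin{enumerate}
\item An explicit determinant $B(z)$ of size $r-1$, with entries in $U\otimes\C(z)$, satisfies $[B(z),B(w)]=0$.
\item Its zeroes $x_s$ have canonically conjugate momenta $p_s$. Each pair satisfies an operator identity given by Talalaev's determinant, and the eigenvalue equations are equivalent to the resulting ordinary differential equations.
\item Symmetric expressions in these variables belong to the skew field of fractions of $U$. Together with the Casimirs and the total spin, they generate it.
\item The same holds for every way of grouping the sites into nested clusters. One grouping gives the inhomogeneous model, and another quantizes \cite{FM}.
\end{enumerate}
The key step is to regard the eigenvector equations of the Lax matrix as commuting constraints. The constraints at two different points do not close under commutation, but they do once a term of Knizhnik--Zamolodchikov type is added. The canonical relations then follow without any computation involving $B(z)$.

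As in \cite{Sk3,Rib}, separation is meant here at the level of operator algebras. We construct no Hilbert space and no measure.

Section 2 introduces the Lax matrices and $B(z)$. Section 3 constructs the separation variables and applies them to the Gaudin systems. Section 4 treats $r=2,3$, and Section 5 contains some comments. The longer proofs are in three Appendices.

\section{The Lax matrices and the operator $B(z)$}
The generators of $U$ satisfy $\sum_i(A_a)_{ii}=0$ and
\[
[(A_a)_{ij},(A_b)_{kl}]=\delta_{ab}\big(\delta_{jk}(A_a)_{il}-\delta_{il}(A_a)_{kj}\big).
\]
Let $K$ be the skew field of fractions of $U$. We write $X^\flat$ for the first $r-1$ columns of an $r\times r$ matrix $X$. The entries of $A_a^\flat$ span a Lie algebra $\mathfrak p$, the mirabolic subalgebra.

A \emph{cluster} consists of $m\ge2$ disjoint nonempty sets of sites and $m$ distinct complex numbers $z_\alpha$. Let $E^\alpha$ be the sum of the $A_a$ over the $\alpha$-th set, and put
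\[
E=\sum_\alpha E^\alpha,\qquad L(z)=\sum_{\alpha=1}^m\frac{E^\alpha}{z-z_\alpha},\qquad M=\pd-L(z),
\]
\[
q(z)=\prod_\alpha(z-z_\alpha),\qquad \nu=\frac{r(r-1)}2,\qquad d=(m-1)\nu,
\]
where $\pd=\pd/\pd z$. One has
\begin{equation}\label{LL}
[L_{ij}(z),L_{kl}(w)]=\frac{\delta_{jk}\big(L_{il}(w)-L_{il}(z)\big)-\delta_{il}\big(L_{kj}(w)-L_{kj}(z)\big)}{z-w}.
\end{equation}
Let $\CP_k=\{f/q^k: f\in\C[z],\ \deg f\le k(m-1)\}$. Inside $\CD=\C[z,q^{-1}][\pd]$ put $\CD_k=\bigoplus_{j=0}^k\pd^j\CP_{k-j}$. Then $\CD_k\CD_l\subset\CD_{k+l}$, and the entries of $M$ lie in $\CD_1\otimes U$.

We need two known facts. A matrix $N$ is a \emph{Manin matrix} if the components of $N\psi$ commute when the $\psi_j$ are central variables.

\medskip\noindent
{\bf (F1)} \cite{CF} By (\ref{LL}), $M$ is a Manin matrix. The column determinant $\cdet N=\sum_\sigma\mathrm{sgn}(\sigma)N_{\sigma(1)1}N_{\sigma(2)2}\cdots$ of a square Manin matrix is alternating in the columns. Hence, if $N^i$ is the cofactor of the entry $(i,1)$,
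\begin{equation}\label{cramer}
\sum_i(N\psi)_i\,N^i=\psi_1\cdet N .
\end{equation}

\noindent
{\bf (F2)} \cite{Tal,CT,CF} For any constant matrix $C$, the coefficients of the differential operator $\cdet(M-C)$ commute with one another, for all values of $z$. For $C=0$ they also commute with the entries of $E$.

\medskip
Write
\[
T=\cdet M=\pd^r+\sum_{k=2}^r\pd^{r-k}\,T_k(z),\qquad T_k\in\CP_k\otimes U .
\]
For a sum $X$ of spins, let $z^{-k}C_k(X)$ be the corresponding coefficient of $\cdet(\pd-X/z)$. The $C_k(X)$ are Capelli's generators of the centre of that copy of $U(sl(r))$, and $C_2(X)=-\frac12\Tr X^2$. The leading coefficient of $T_k$ at $z_\alpha$ is $C_k(E^\alpha)$. Therefore
\begin{equation}\label{Tk}
T_k(z)=\sum_\alpha\Big(\frac{q'(z_\alpha)}{q(z)}\Big)^{k-1}\frac{C_k(E^\alpha)}{z-z_\alpha}+\sum_{l=0}^{(k-1)(m-1)-1}\frac{z^l}{q(z)^{k-1}}\,H_{kl}.
\end{equation}
This defines $d$ commuting Hamiltonians $H_{kl}$. Letting $z\to\infty$ shows that, for each $k$, the last $H_{kl}$ equals $C_k(E)$.

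Define the signed maximal minors $\Delta_i\in\CD_{r-1}\otimes U$ of $M^\flat$ by $\cdet(M^\flat,v)=\sum_i\Delta_iv_i$. By (F1),
\begin{equation}\label{syz}
\sum_i\Delta_iM_{ij}=\sum_iM_{ij}\Delta_i=0\qquad(j<r).
\end{equation}
The operator $\Delta_r$ is monic of order $r-1$, and the other minors have lower order. We define a square matrix $G(z)$ of size $r-1$ and the operator $B(z)$ by
\begin{equation}\label{defB}
\Delta_j=\sum_{k=1}^{r-1}G_{kj}(z)\,\pd^{k-1}\quad(j<r),\qquad B(z)=\cdet G(z).
\end{equation}
Classically, $G$ is up to sign the matrix of derivatives of the spectral invariants along the last column, which is the basic object in \cite{FM}. Since $G_{kj}\in\CP_{r-k}\otimes U$, we have $q^\nu B=\sum_{j=0}^dB_jz^j$ with $B_j\in U$. The top coefficient $B_d$ is a polynomial in the entries of $E^\flat$.

From now on $\psi=(\psi_1,\dots,\psi_{r-1},0)^t$ and
\begin{equation}\label{y}
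y_i=(M\psi)_i=\psi_i\pd-(L(z)\psi)_i,\qquad i=1,\dots,r .
\end{equation}
These $r$ operators commute, and they involve only $L^\flat$.

\begin{prop}\label{ideal}
$G(z)$ is a Manin matrix. The elements $\psi_1T$, $\psi_1\Delta_i$ and $\psi_1B(z)$ belong to $\mathcal I=\sum_iy_i\,(\CD\otimes U)$.
\end{prop}
{\bf Proof.} For $T$ and $\Delta_i$, apply (\ref{cramer}) to $M$ and to the square submatrices of $M^\flat$.

Put $u_k=(G\psi)_k$. If $\psi$ is numerical and $C$ has last column $\epsilon\psi$ and zeroes elsewhere, then
\[
\cdet(M-C)=T-\epsilon\sum_ku_k\pd^{k-1}.
\]
The term of order $\epsilon^2$ in (F2) gives $[u_k,u_l]=0$. So $G$ is a Manin matrix.

Now apply the automorphism $\pd\mapsto\pd+\lambda$ to the second identity in (\ref{syz}), multiply by $\psi_j$ and sum over $j$. This gives
\[
\lambda\sum_ku_k\,(\pd+\lambda)^{k-1}=-\sum_iy_i\,\Delta_i\big|_{\pd\to\pd+\lambda}.
\]
Every coefficient of this polynomial in $\lambda$ thus lies in $\mathcal I$. Starting from the highest one, we find successively $u_{r-1},\dots,u_1\in\mathcal I$. Finally (\ref{cramer}) for $G$ gives $\psi_1B\in\mathcal I$. \epf

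\section{Commuting constraints and Separation of Variables}
We start from the classical picture. A bar denotes the principal symbol, and $\xi$ is the symbol of $\pd$. Put $S_k=\bigoplus_{j=0}^k\xi^j\CP_{k-j}$.

\begin{prop}\label{classical}
At every point of a dense Zariski open subset of $sl(r)^n$ we have $\bar B_d\ne0$, and the following hold.
\begin{itemize}
\item[a)] The equations $\bar y_1=\dots=\bar y_r=0$, with $\psi_1=1$, have $d$ solutions $(z,\xi,\psi)=(\bar x_s,\bar\xi_s,\varphi_s)$ with invertible Jacobian. The numbers $\bar x_s$ and $z_\alpha$ are all distinct.
\item[b)] For $k\ge r-1$, evaluation at the $d$ points $(\bar x_s,\bar\xi_s)$ maps $S_k$ onto $\C^d$, with kernel $\sum_i\bar\Delta_iS_{k-r+1}$.
\item[c)] The $d\times d$ St\"ackel matrix $\big(\bar x_s^{\,l}\,q(\bar x_s)^{1-k}\,\bar\xi_s^{\,r-k}\big)$, with columns labelled by the pairs $(k,l)$ of (\ref{Tk}), is invertible.
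\end{itemize}
\end{prop}
Statements of this kind underlie the classical theory \cite{AHH,GNR}. Appendix A proves the form we need.

The zeroes of $B(z)$ lie in an extension of $U$, which we now specify. Fix a point $o$ in the open set of Proposition \ref{classical}, for all clusters under consideration. Let $\CO$ be the ring of holomorphic germs at $o$. Give $\CA=\CO[[\hbar]]$ the star product obtained from symmetrization in $U$ \cite{Gutt}. This product is a series of bidifferential operators with polynomial coefficients, so it extends to $\KK=\mathrm{Frac}(\CO)((\hbar))$, which is a skew field. Sending each generator of $U$ to $\hbar^{-1}$ times the corresponding coordinate function embeds $U$ and $K$ in $\KK$. If $u\in U$ has degree $k$, then $\hbar^ku$ lies in $\CA$ and reduces to $\bar u$ modulo $\hbar$. The parameter $\hbar$ is auxiliary: identities between elements of $U$ or $K$ proved in $\KK$ hold in $U$ or $K$ themselves.

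Let $R_s$ be the ring of holomorphic germs at $(o,\bar x_s,\bar\xi_s,\varphi_s)$ of functions of the spins, of $z,\xi$, and of the ratios $\psi_j/\psi_1$. Put $V_s=R_s[[\hbar]]$. Its product is the star product in the spins, the composition of symbols in $(z,\xi)$ with $\xi=\hbar\pd$, and the pointwise product in $\psi$. Consider the right ideal
\[
I_s=\sum_i(\hbar y_i/\psi_1)\,V_s .
\]
For $s\ne t$ define $V_{st}\supset V_s,V_t$ in the same way, using a second set of variables $(w,\eta,\chi)$ for the point $t$.

\begin{prop}\label{split}
One has $V_s=\CA\oplus I_s$. For $s\neq t$ there is a $\C[[\hbar]]$-submodule $I_{st}$ with $V_{st}=\CA\oplus I_{st}$ which contains $I_s$ and $I_t$ and is stable under right multiplication by $\CA$, $z$, $\xi$, $w$ and $\eta$.
\end{prop}
This is proved in Appendix B. Let $\rho_s$ be the projection of $V_s[\hbar^{-1}]$ onto $\CA[\hbar^{-1}]$ along $I_s[\hbar^{-1}]$. We define the \emph{separation variables} by
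\[
x_s=\rho_s(z),\qquad p_s=-\rho_s(\pd).
\]
Modulo $\hbar$, the elements $x_s$ and $-\hbar p_s$ of $\CA$ are the classical functions $\bar x_s$ and $\bar\xi_s$.

Elements $f,g$ of $\CD$ commute with $\CA$. So, modulo the right ideal,
\begin{equation}\label{anti}
fg\equiv\rho_s(f)\,g=g\,\rho_s(f)\equiv\rho_s(g)\rho_s(f).
\end{equation}
Consequently
\begin{equation}\label{subst}
\rho_s\big(\pd^jf(z)\otimes\kappa\big)=f(x_s)(-p_s)^j\kappa .
\end{equation}
We use this formula to define $\rho_s$ on all of $\CD\otimes\KK$, where its kernel is again a right ideal. By Proposition \ref{ideal},
\begin{equation}\label{kill}
\rho_s(T)=\rho_s(\Delta_i)=\rho_s(B)=0 .
\end{equation}

\begin{theorem}\label{cluster}
For every cluster the following hold.
\begin{enumerate}
\item $[x_s,x_t]=[p_s,p_t]=0$ and $[p_s,x_t]=\delta_{st}$.
\item The $x_s,p_s$ commute with the entries of $E^\flat$. They also commute with every element of $\CA$ that commutes with the entries of all the $(E^\alpha)^\flat$.
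\item Put $b(z)=\prod_s(z-x_s)=z^d+\sum_{j<d}b_jz^j$. Then $q^\nu B=b(z)B_d$, and $[B(z),B(w)]=0$ in $U$.
\item For each $s$ one has the separation relation
\begin{equation}\label{sep}
(-p_s)^r+\sum_{k=2}^rT_k(x_s)(-p_s)^{r-k}=0,
\end{equation}
in which the coefficients $C_k(E^\alpha)$ and $H_{kl}$ of (\ref{Tk}) stand to the right of $x_s$ and $p_s$.
\item Let $K^\flat\subset K$ be the skew field generated by the entries of all the $(E^\alpha)^\flat$. The canonical pairs
\[
b_j,\qquad \pi_j=\frac{\pd}{\pd b_j}=-\sum_s\frac{x_s^j}{b'(x_s)}\,p_s\qquad(0\le j<d)
\]
belong to $K^\flat$. Together with the entries of $E^\flat$ they generate $K^\flat$.
\end{enumerate}
\end{theorem}
{\bf Proof.} 1. Applying (\ref{anti}) to $[\pd,z]=1$ gives $[p_s,x_s]=1$. For $s\ne t$ take $f\in\{z,\xi\}$ and $g\in\{w,\eta\}$. The computation (\ref{anti}), done modulo $I_{st}$, gives $fg\equiv\rho_t(g)\rho_s(f)$ and $gf\equiv\rho_s(f)\rho_t(g)$. Since $fg=gf$ and $\CA\cap I_{st}=0$, the elements $\rho_s(f)$ and $\rho_t(g)$ commute.

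2. Suppose a derivation of $V_s$ preserves $\CA$ and $I_s$ and kills $z$ and $\xi$. It maps $z-x_s$ and $\xi+\hbar p_s$ into $\CA\cap I_s=0$, so it kills $x_s$ and $p_s$. This applies to $\mathrm{ad}\,\kappa$ whenever $\kappa\in\CA$ commutes with the $y_i$, which proves the second assertion. For $l<r$ it also applies to $\delta=\mathrm{ad}\,E_{kl}+\psi_k\,\pd/\pd\psi_l$. Indeed
\[
[E_{kl},(L\psi)_i]=\delta_{li}(L\psi)_k-\psi_kL_{il},
\]
so that $\delta y_i=\delta_{li}y_k$. This proves the first assertion.

3. The polynomial $q^\nu B-b(z)B_d$ has degree less than $d$. By (\ref{kill}) and item 1, it is killed by every $\rho_s$. The Vandermonde matrix of the $x_s$ is invertible, so the polynomial vanishes. Thus $B_j=b_jB_d$. The $b_j$ commute with each other by item 1 and with $B_d$ by item 2.

4. This is the identity $\rho_s(T)=0$, written by means of (\ref{subst}).

5. The proof is in Appendix C. \epf

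\subsection{Separation of Variables for the Gaudin systems}
Take a rooted tree with leaves $1,\dots,n$, in which each internal vertex $v$ has $m_v\ge2$ children. Attach to $v$ the cluster formed by the sets of leaves below its children, with any distinct poles. Since $\sum_v(m_v-1)=n-1$, we obtain $(n-1)\nu$ pairs $(x_{v,s},p_{v,s})$ and as many Hamiltonians $H_{v,kl}$. By (F2) these Hamiltonians commute. They are the Gaudin integrals and their limits studied in \cite{CFR}. With $A_{\rm tot}=\sum_aA_a$, they include $C_2(A_{\rm tot})$, so they determine
\[
H_G=\sum_aC_2(A_a)-C_2(A_{\rm tot}).
\]

The tree with a single internal vertex gives the inhomogeneous model. The tree that adds one site at a time gives
\begin{equation}\label{La}
L_a(z)=\frac{\Sigma_{a-1}}z+\frac{A_a}{z-1},\qquad\Sigma_a=A_1+\dots+A_a,\qquad a=2,\dots,n .
\end{equation}
With $\lambda=a-2+z/(z-1)$, the matrix $zL_a(z)$ is the Lax matrix $(\lambda-a+2)A_a+\Sigma_{a-1}$ of \cite{FM}. In both constructions the classical points are the common zeroes of the minors of the first $r-1$ columns. So the classical limit of our variables is the system of \cite{FM}, up to this change of spectral parameter.

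To state the spectral problem, fix values $c_{ka},h_{v,kl}\in\C[[\hbar]]$ for $\hbar^kC_k(A_a)$ and $\hbar^kH_{v,kl}$. In (\ref{Tk}), each $C_k(E^\alpha)$ is either some $C_k(A_a)$ or a Hamiltonian of a child of $v$. Substituting the chosen values therefore turns $\hbar^kT_{v,k}(z)$ into a scalar function $t_{v,k}(z)$. Put
\begin{equation}\label{tau}
\tau_{v,s}=(-\hbar p_{v,s})^r+\sum_{k=2}^rt_{v,k}(x_{v,s})(-\hbar p_{v,s})^{r-k}.
\end{equation}

\begin{theorem}\label{main}
For all $r,n\ge2$ and every such tree:
\begin{enumerate}
\item The $(n-1)\nu$ pairs $(x_{v,s},p_{v,s})$ satisfy the canonical commutation relations. They commute with the entries of $A_{\rm tot}^\flat$ and with the $C_k(A_a)$.
\item The skew field $K$ is generated by the $b_{v,j}$, the $\pi_{v,j}$, the entries of $A_{\rm tot}^\flat$ and the $C_k(A_a)$.
\item Let $\Psi$ be a vector in any left $\CA$-module, with $\hbar^kC_k(A_a)\Psi=c_{ka}\Psi$ for all $k,a$. Then
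\[
\hbar^kH_{v,kl}\Psi=h_{v,kl}\Psi\ \ \text{for all }v,k,l\quad\Longleftrightarrow\quad\tau_{v,s}\Psi=0\ \ \text{for all }v,s .
\]
\end{enumerate}
\end{theorem}
{\bf Proof.} 1. Let $v\ne v'$, labelled so that $v'$ is not below $v$. Each set of the cluster $v'$ either contains all the leaves below $v$ or contains none of them. So each residue at $v'$ is a sum of spins outside $v$, plus possibly the total spin $E$ of $v$. By Theorem \ref{cluster}(2), the variables of $v$ commute with the first $r-1$ columns of these residues. The same item, applied to $v'$, shows that they commute with the variables of $v'$. It also gives the assertions on $A_{\rm tot}^\flat$ and $C_k(A_a)$.

2. Apply Theorem \ref{cluster}(5) from the root downwards. The listed elements then generate the entries of every $A_a^\flat$.

We recover the last column of $A=A_a$ as in the argument of Gelfand and Kirillov \cite{GK}. We have $A_{rr}=-\sum_{i<r}A_{ii}$. Expanding $\cdet(\pd-A/z)$ along its last column gives
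\[
C_k(A)=\sum_{j<r}\beta_{kj}A_{jr}+\beta_k\qquad(k=2,\dots,r),
\]
where the $\beta$'s are polynomials in the entries of $A^\flat$. The symbol of $\beta_{kj}$ is minus the coefficient of $\xi^{r-k}$ in the $j$-th signed minor of $(\xi-A)^\flat$. The determinant of these symbols is $\pm\bar B_d$ evaluated at $E=A$, which is a nonzero polynomial. So $(\beta_{kj})$ is invertible, and the system can be solved for the $A_{jr}$.

3. Subtract $\hbar^r$ times (\ref{sep}) from (\ref{tau}) and apply the result to $\Psi$. We find
\[
\tau_{v,s}\Psi=\sum_{k,l}x_{v,s}^{\,l}\,q_v(x_{v,s})^{1-k}(-\hbar p_{v,s})^{r-k}\,\big(h_{v,kl}-\hbar^kH_{v,kl}\big)\Psi+\cdots .
\]
The omitted terms are elements of $\CA$ applied to the vectors $(h_{v',kl}-\hbar^kH_{v',kl})\Psi$, where $v'$ is a child of $v$. This linear system is block triangular. Its diagonal blocks reduce at $\hbar=0$ and at $o$ to the matrices of Proposition \ref{classical}(c), so they are invertible over $\CA$. \epf

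\noindent{\bf Remarks.}
\begin{enumerate}
\item With $p=\pd/\pd x$, each $\tau_{v,s}$ is a scalar Fuchsian operator in a single variable, and it is the same operator for all $s$. Products $\prod_{v,s}Q_v(x_{v,s})$ of solutions in one variable solve the separated system.
\item For (\ref{La}) the singular points are $0,1,\infty$. Their exponents are fixed by the Casimirs of $\Sigma_{a-1}$, $A_a$ and $\Sigma_a$. There remain $(r-1)(r-2)/2$ accessory parameters, which is the genus found in \cite{FM}.
\item The algebra $U(\mathfrak p)$ generated by $A_{\rm tot}^\flat$ commutes with all the Hamiltonians. It plays the role of the cyclic variables of the classical theory.
\end{enumerate}

\section{Examples}
We use the Lax matrices (\ref{La}), so that $q=z(z-1)$.

\subsection{The $sl(2)$ case}
Here $B(z)=L_{21}(z)$. Writing $f_a=(A_a)_{21}$, we get
\[
x_a=\frac{f_1+\dots+f_{a-1}}{f_1+\dots+f_a},\qquad
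p_a=-\frac1{x_a}(\Sigma_{a-1})_{11}-\frac1{x_a-1}(A_a)_{11}.
\]
Thus $x_a/(x_a-1)=-(f_1+\dots+f_{a-1})/f_a$ is the coordinate of \cite{FM}. The separation relation is $p_a^2+T_2(x_a)=0$, where
\begin{equation}\label{T2}
T_2(z)=-\frac{C_2(\Sigma_{a-1})}{z\,q}+\frac{C_2(A_a)}{(z-1)\,q}+\frac{C_2(\Sigma_a)}{q}.
\end{equation}
The separated equations are of hypergeometric type.

\subsection{The $sl(3)$ case}
Formula (\ref{defB}) gives
\[
G=\begin{pmatrix}L_{21}L_{32}-L_{31}L_{22}&\ L_{31}L_{12}-L_{11}L_{32}+L_{32}'\\ L_{31}&L_{32}\end{pmatrix}.
\]
After reordering by means of (\ref{LL}), its column determinant is
\[
B=L_{21}L_{32}^2-L_{32}L_{31}L_{22}+L_{31}L_{32}L_{11}-L_{12}L_{31}^2 .
\]
This is the operator obtained in \cite{Rib} from the Yangian. Each cluster has three pairs of variables. They satisfy $p^3+T_2(x)p-T_3(x)=0$, ordered as in (\ref{sep}), with $T_2$ as in (\ref{T2}) and
\[
T_3(z)=\frac1{q^2}\Big(\frac{C_3(\Sigma_{a-1})}z+\frac{C_3(A_a)}{z-1}+z\,C_3(\Sigma_a)+H_{30}\Big).
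\]
The only accessory parameter is $H_{30}$.

\section{Conclusion and discussion}
The separation of \cite{FM} survives quantization in every rank, with the spectral curves replaced by third-singular-point Fuchsian operators of order $r$. The same construction separates the inhomogeneous model. The independence of different clusters, proved classically in \cite{FM} with a second Poisson structure, here follows from invariance under $\mathfrak p$.

Enriquez and Rubtsov \cite{ER} and Babelon and Talon \cite{BT} showed that canonical variables subject to separation relations produce commuting Hamiltonians in a skew field. Theorems \ref{cluster} and \ref{main} go in the other direction: they find such variables for the given Gaudin Hamiltonians.

The commutativity of $B(z)$ holds in every representation of $U$. The momenta, however, involve denominators, and Theorem \ref{main}(3) is local near a generic point of phase space. We do not treat representations on which these denominators fail to be invertible. For finite-dimensional representations, or for degenerate orbits such as those of rank one, a spectral theorem in these variables needs further work.

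\appendix
\section{Proof of Proposition \ref{classical}}
The graded ring $S=\bigoplus_kS_k$ is a polynomial ring in $\xi$ over $\bigoplus_k\CP_k$, the coordinate ring of a rational normal curve. So $S$ is Cohen--Macaulay of dimension $3$, and
\[
s(k):=\dim S_k=(k+1)\big(1+(m-1)k/2\big)\qquad(k\ge-1).
\]
The matrices $(E^\alpha)^\flat$ are arbitrary and independent. Consider condition a), and the condition that the $\bar\Delta_i$ have finitely many common zeroes in $\mathrm{Proj}\,S$. The first is constructible and open in the usual topology. The second is Zariski open. So it suffices to satisfy both in one example.

Take $\ell_i=\xi-\lambda_i(z)$, $i=1,\dots,r$, with generic $\lambda_i\in\CP_1$. Consider the equations
\[
\ell_i\,(\psi_i-\psi_{i-1})=0,\qquad\psi_0=\psi_r=0 .
\]
If $\psi\neq0$, at least two of the differences are nonzero, so two of the $\ell_i$ vanish. For each $i<j$ the equations $\ell_i=\ell_j=0$ have $m-1$ transversal solutions. The resulting $d$ values of $z$ are distinct and differ from the $z_\alpha$. At each solution, the other $r-2$ equations are independent linear conditions that fix $\psi$ up to scale. Hence the Jacobian is invertible. The minors are $\pm\prod_{j\ne i}\ell_j$, and they have finitely many common zeroes.

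A generic linear change of $\psi$ makes $\psi_1\neq0$ at all the solutions. The matrix of coefficients of $\xi$ has rank $r-1$, so a constant recombination of the equations brings them to the form $\bar y_i=0$. This proves a).

Since the minors generate an ideal of grade two, the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} gives an exact sequence
\[
0\to S(-r)^{r-1}\to S(-r+1)^r\to S\to S/(\bar\Delta_1,\dots,\bar\Delta_r)\to0 .
\]
The quotient is therefore Cohen--Macaulay of dimension one. In degree $k\ge r-1$ its dimension is
\[
s(k)-r\,s(k-r+1)+(r-1)\,s(k-r)=d .
\]
It has multiplicity $d$, it has no embedded component, and its support contains the $d$ distinct points of a). So it is the reduced coordinate ring of those points. This proves b).

Finally, map $S_{r-1}$ onto the polynomials in $\xi$ of degree less than $r$ by $\xi^jf\mapsto\xi^j\lim_{z\to\infty}z^{r-1-j}f$. The $d$ functions in c) form a basis of the kernel. The $\bar\Delta_i$ go to the signed minors of $(\xi-E)^\flat$, which form a basis of the image exactly when $\bar B_d\ne0$.

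Let $N_0$ be the $r\times(r-1)$ matrix with entries $(N_0)_{ij}=\delta_{i,j+1}$. For $E^\flat=N_0$ the minors are $\pm\xi^{i-1}$, so $\bar B_d$ is a nonzero polynomial. Where it does not vanish, the functions in c) span a complement of the span of the $\bar\Delta_i$. Thus c) follows from b). \epf

\section{Proof of Proposition \ref{split}}
We use the standard Koszul argument of quantum Hamiltonian reduction, in the following form.

\begin{lemma}\label{koszul}
Let $f_1,\dots,f_N$ be a regular sequence in a commutative $\C$-algebra $R$, with $R=\CO\oplus(f_1,\dots,f_N)$. Let $Y_i$ be $\C[[\hbar]]$-linear operators on $V=R[[\hbar]]$ that reduce to multiplication by $f_i$ modulo $\hbar$. Put $I=\sum_iY_iV$. If $[Y_i,Y_j]V\subset\hbar I$ for all $i,j$, then $V=\CO[[\hbar]]\oplus I$.
\end{lemma}
{\bf Proof.} Successive approximation in $\hbar$ gives $V=\CO[[\hbar]]+I$.

Suppose $\sum_iY_iv_i\in\hbar V$. The relations among a regular sequence are generated by the trivial ones. Hence $v_i=\sum_jY_jc_{ij}+\hbar v_i'$ with $c_{ij}=-c_{ji}$, and
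\[
\sum_iY_iv_i=\sum_{i<j}[Y_i,Y_j]c_{ij}+\hbar\sum_iY_iv'_i\in\hbar I .
\]
So $I\cap\hbar V=\hbar I$. A nonzero element of $\CO[[\hbar]]\cap I$ could then be divided by $\hbar$ within $I$ until its constant term is nonzero. That term would lie in $\CO\cap(f_1,\dots,f_N)=0$, a contradiction. \epf

By Proposition \ref{classical}(a), the functions $\bar y_i/\psi_1$ and the coordinates on $sl(r)^n$ form a system of local coordinates for $R_s$. The $y_i$ commute. The lemma, applied to left multiplication by $\hbar y_i/\psi_1$, gives $V_s=\CA\oplus I_s$.

For two points, put $u=z-w$, which is invertible because $\bar x_s\ne\bar x_t$. With $\chi_r=0$, let $y_k'=\chi_k\pd_w-(L(w)\chi)_k$, and put
\[
\sigma=\sum_{j<r}\psi_j\frac{\pd}{\pd\chi_j},\qquad
\sigma'=\sum_{j<r}\chi_j\frac{\pd}{\pd\psi_j},\qquad
\varepsilon=[\sigma,\sigma']=\sum_{j<r}\Big(\psi_j\frac{\pd}{\pd\psi_j}-\chi_j\frac{\pd}{\pd\chi_j}\Big).
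\]
We modify the constraints to
\begin{equation}\label{KZ}
\tilde y_i=y_i-u^{-1}\chi_i\,\sigma,\qquad\tilde y_k'=y_k'+u^{-1}\psi_k\,\sigma' .
\end{equation}
These act from the left on the spaces $\psi_1^a\chi_1^bV_{st}[\hbar^{-1}]$ of homogeneous functions. The new terms have the form of the interaction in the Knizhnik--Zamolodchikov equations. A link between those equations and Talalaev's determinant appears in \cite{CT2}.

The operators $\chi_i\,\pd/\pd\chi_j$, for $i\le r$ and $j<r$, satisfy the commutation relations of $\mathfrak p$. So $\tilde y_i$ is the constraint (\ref{y}) for a matrix $L^\flat$ with one more pole, at $w$. Hence $[\tilde y_i,\tilde y_k]=0$, and likewise $[\tilde y'_i,\tilde y'_k]=0$.

The mixed commutator is the sum of four terms. With $\Lambda=L(w)-L(z)$, they are
\begin{align*}
[y_i,y'_k]&=u^{-1}\big(\psi_k(\Lambda\chi)_i-\chi_i(\Lambda\psi)_k\big),\\
[y_i,u^{-1}\psi_k\sigma']&=-u^{-2}\psi_i\psi_k\sigma'-u^{-1}\psi_k\big(\chi_i\pd_z-(L(z)\chi)_i\big),\\
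[-u^{-1}\chi_i\sigma,y_k']&=u^{-2}\chi_i\chi_k\sigma-u^{-1}\chi_i\big(\psi_k\pd_w-(L(w)\psi)_k\big),\\
[-u^{-1}\chi_i\sigma,u^{-1}\psi_k\sigma']&=-u^{-2}\chi_i\psi_k\,\varepsilon .
\end{align*}
The terms containing $L(z)\chi$ and $L(w)\psi$ cancel, and we obtain
\[
[\tilde y_i,\tilde y'_k]=-u^{-1}\psi_k\,\tilde y'_i-u^{-1}\chi_i\,\tilde y_k-u^{-2}\chi_i\psi_k\,\varepsilon .
\]
Moreover
\[
[\tilde y'_i,u^{-1}\psi_k]=u^{-2}(\chi_i\psi_k+\psi_i\chi_k)=-[\tilde y_k,u^{-1}\chi_i].
\]
On functions of equal degree in $\psi$ and $\chi$ we have $\varepsilon=0$, and therefore
\begin{equation}\label{close}
[\tilde y_i,\tilde y'_k]=-\tilde y'_i\,u^{-1}\psi_k-\tilde y_k\,u^{-1}\chi_i .
\end{equation}

Define operators on $V_{st}$ by $Y_i=\hbar\tilde y_i\psi_1^{-1}$ and $Y'_k=\hbar\tilde y_k'\chi_1^{-1}$, and let $I_{st}$ be the sum of their images. Modulo $\hbar$ they are multiplication by $\bar y_i/\psi_1$ and $\bar y'_k/\chi_1$. These $2r$ functions again complete the coordinates on $sl(r)^n$ to a system of local coordinates. The $Y_i$ commute among themselves, as do the $Y_k'$, and
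\[
\hbar^{-2}[Y_i,Y_k']=[\tilde y_i,\tilde y_k'](\psi_1\chi_1)^{-1}
+\tilde y_i\,[\psi_1^{-1},\tilde y'_k]\,\chi_1^{-1}-\tilde y'_k\,[\chi_1^{-1},\tilde y_i]\,\psi_1^{-1}.
\]
The first commutator on the right acts on functions of degree $(-1,-1)$, so (\ref{close}) applies to it. The other two are multiplication by functions independent of $\hbar$. Hence $[Y_i,Y'_k]V_{st}\subset\hbar I_{st}$, and Lemma \ref{koszul} gives $V_{st}=\CA\oplus I_{st}$.

The operators $Y_i,Y'_k$ commute with right multiplication by $\CA,z,\xi,w,\eta$. Finally, $\sigma$ kills functions independent of $\chi$, so $Y_i$ acts on $V_s$ as $\hbar y_i/\psi_1$. Thus $I_s\subset I_{st}$, and in the same way $I_t\subset I_{st}$. \epf

\section{Proof of Theorem \ref{cluster}(5)}
All vector spaces here are right vector spaces. Let $\CW\subset\KK$ be the skew field generated by the $b_j$ and $\pi_j$. The Weyl algebra is simple, so by item 1 the algebra of differential operators in $x_1,\dots,x_d$ with rational coefficients embeds in $\KK$. Its symmetric elements are the differential operators in the $b_j$ with rational coefficients, so they belong to $\CW$.

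\medskip\noindent
{\bf Step 1: the kernel of the substitution.} For $k\ge r-1$ consider
\[
(\CD_{k-r+1}\otimes\KK)^r\xrightarrow{\ \mu\ }\CD_k\otimes\KK\xrightarrow{\ \rho\ }\KK^d,
\]
where $\mu(f)=\hbar^{r-1}\sum_i\Delta_if_i$ and $\rho=(\rho_1,\dots,\rho_d)$. By (\ref{kill}), $\rho\mu=0$. In bases of the form $(\hbar\pd)^jf(z)$, both maps have matrices over $\CA$. At $\hbar=0$ and at $o$ they reduce to the maps of Proposition \ref{classical}(b). A square submatrix with invertible reduction is invertible, so $\mathrm{rank}\,\rho\geq d$ and $\mathrm{rank}\,\mu\ge s(k)-d$. Hence both are equalities, and $J_k:=\ker\rho$ is the image of $\mu$.

We draw three consequences.
\begin{itemize}
\item[(i)] $J_k$ is spanned by vectors with coordinates in $K^\flat$.
\item[(ii)] The $\Delta_i$ form a basis of $J_{r-1}$. The solutions $f\in(\CD_1\otimes\KK)^r$ of $\sum_i\Delta_if_i=0$ form a space of dimension $r\,s(1)-s(r)+d=r-1$. By (\ref{syz}), the columns of $M^\flat$ are a basis of it.
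\item[(iii)] $J_k$ is defined by linear equations over $\CW$. Indeed, the composite of $\rho$ with the inverse of the Vandermonde matrix $(x_s^j)$ has symmetric differential operators as its entries.
\end{itemize}

\noindent
{\bf Step 2: $\CW\subset K^\flat$.} By item 3, $b_j=B_jB_d^{-1}\in K^\flat$. Define $a_0,\dots,a_{d-1}$ by $\sum_jx_s^ja_j=p_s$, and take $N$ large. By (\ref{subst}), the $a_j$ are the unique solution of
\[
\Big(\pd+\sum_jz^ja_j\Big)q^{1-N}\in J_N .
\]
By (i) this is a linear system over $K^\flat$, so $a_j\in K^\flat$. The $a_j$ are $d$ independent symmetric vector fields. Hence each $\pi_j$ is a combination of them with coefficients rational in the $b_l$, and $\pi_j\in K^\flat$.

\medskip\noindent
{\bf Step 3: the Lax matrix up to gauge.} Let $P$ be the group of matrices over $\KK$ of the form
\[
g=\begin{pmatrix}h&v\\0&1\end{pmatrix},\qquad h\in GL_{r-1}(\KK).
\]
It acts on $r\times(r-1)$ matrices by $g\cdot X=gXh^{-1}$.

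By (iii), $J_{r-1}$ has a basis $\Delta^0_1,\dots,\Delta_r^0$ with coordinates in $\CW$, in which $\Delta^0_r$ is monic of order $r-1$ and the other elements have lower order. The $\Delta_i$ have the same shape. So the row vectors $\Delta$ and $\Delta^0$ satisfy $\Delta=\Delta^0g$ for some $g\in P$.

The matrix $g\cdot M^\flat$ has the same coefficient of $\pd$ as $M^\flat$, and $\Delta^0\,(g\cdot M^\flat)=0$. By (ii), its $j$-th column is the only solution $f\in(\CD_1\otimes\KK)^r$ of $\Delta^0f=0$ whose coefficient of $\pd$ is the $j$-th unit vector. This is a linear system over $\CW$. Therefore
\begin{equation}\label{gauge}
g\cdot(E^\alpha)^\flat\ \text{ has entries in }\CW\text{ for every }\alpha .
\end{equation}

\noindent
{\bf Step 4: fixing the gauge.} Let $X$ be an $r\times(r-1)$ matrix with upper square block $X'$ and last row $t$. Let $N_0$ be as in Appendix A. In terms of the rows $h_i$ of $h$, the equation $g\cdot X=N_0$ reads
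\[
h_{r-1}=t,\qquad h_{i-1}=h_iX'+v_it\quad(1<i<r),\qquad 0=h_1X'+v_1t .
\]
The first two relations express the $h_i$ as unitriangular combinations of the rows $t,tX',\dots,tX'^{\,r-2}$. The last one becomes
\[
tX'^{\,r-1}+\sum_{l=1}^{r-1}v_l\,tX'^{\,l-1}=0 .
\]
So a solution $g\in P$ exists exactly when the matrix with those $r-1$ rows is invertible. In that case the solution $g(X)$ is unique, and its entries lie in the skew field generated by the entries of $X$.

The condition holds for $X=E^\flat$, since the determinant of the symbols is a polynomial that does not vanish at $N_0$. Let $g$ be as in Step 3. Then $X^0=g\cdot E^\flat$ also lies in the orbit of $N_0$, and by (\ref{gauge}) it has entries in $\CW$. Uniqueness gives
\[
g=g(X^0)^{-1}g(E^\flat).
\]
So the entries of $g$ lie in the skew field generated by $\CW$ and $E^\flat$. By (\ref{gauge}), so do the entries of every $(E^\alpha)^\flat$. That skew field is therefore $K^\flat$. \epf

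\end{document}
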